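# Sheet closures as associated schemes of affine vertex algebras: a proof without W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa and Moreau proved that the associated schemes of the simple affine vertex algebras $V_{-1}(\mathfrak{sl}_n)$ and $V_{-m}(\mathfrak{sl}_{2m})$ are closures of sheets. We give a short proof of their theorem, including the scheme structure and the statement on singular supports. Drinfeld–Sokolov reduction is replaced by evaluation at one point and the positivity of one free boson. The geometry of Slodowy slices is replaced by two matrix computations.

## 1. Introduction

Let $\mathfrak g$ be a complex simple Lie algebra with adjoint group $G$ and dual Coxeter number $h^\vee$. Identify $\mathfrak g$ with $\mathfrak g^*$ by $(\ |\ )$, the Killing form divided by $2h^\vee$. Let $V^k$ be the universal affine vertex algebra of level $k$, and $V_k$ its simple quotient.

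The *associated scheme* $\tilde X=\operatorname{Spec}\big(V_k/C_2(V_k)\big)$ is a closed subscheme of $\mathfrak g$. The *singular support* $SS(V_k)=\operatorname{Spec}\operatorname{gr}V_k$, defined by Li's filtration, is a closed subscheme of the arc space $J_\infty\tilde X$.

We consider three cases, each with a fundamental weight $\varpi$.

| Case | $\mathfrak g$ | $k$ | $\varpi$ | $\kappa=k+h^\vee$ |
|---|---|---|---|---|
| I | $\mathfrak{sl}_n$, $n\ge4$ | $-1$ | $\varpi_1$ | $n-1$ |
| II | $\mathfrak{sl}_n$, $n=2m\ge4$ | $-m$ | $\varpi_m$ | $m$ |
| III | $\mathfrak{so}_n$, $n=2r$, $r\ge3$ odd | $2-r$ | $\varpi_r$ | $r$ |

Let $\overline{\mathbb S}=\overline{G\cdot\mathbb C^\times\varpi}$, with its reduced structure. This is the closure of the Dixmier sheet attached to the centralizer $\mathfrak l$ of $\varpi$.

**Theorem 1.**

1. *In cases I and II, $\tilde X=\overline{\mathbb S}$ as schemes. In case III, $\tilde X_{\rm red}=\overline{\mathbb S}$.*
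2. *In all three cases, $SS(V_k)_{\rm red}=(J_\infty\overline{\mathbb S})_{\rm red}$.*

Part 1 in cases I and II, together with part 2 in case I, is the main theorem of Arakawa and Moreau [AM, Theorem 1.1], as corrected in [AM′]. That corrigendum shows that the subscripts in part 2 cannot be dropped. Part 1 in case III is [AM, Theorem 1.2]. We include it because it costs only a few more lines.

### Earlier proofs

Arakawa and Moreau first show that a singular vector of degree two generates the maximal ideal of $V^k$. This uses a classification of highest weights, exactness and non-vanishing theorems for quantum Drinfeld–Sokolov reduction, and the structure of two families of W-algebras. They obtain the scheme structure from Ginzburg's theorems on Slodowy slices, the geometry of sheets, and the equations of nilpotent orbit closures.

Arakawa, Futorny and Křižka [AFK] gave a more conceptual proof for the associated varieties, which covers further cases. They compute the associated variety of the image of a parabolic free field homomorphism. They then pass to the simple quotient by an induction using Drinfeld–Sokolov reduction.

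Adamović, Dai and Sun [ADS] showed much more generally that such an image is simple if and only if $\varpi\in\tilde X$. Their classification of quasi-lisse levels again uses reduction. Jiang, Song and Wu [JSW] determined the weights of generators of the maximal ideal at every noncritical level, using Kazhdan–Lusztig theory.

### What is new

The contribution of this paper is the proof. As in [AFK], we start from the free field homomorphism. There are two new ingredients.

* **A direct proof that its image is simple** (§3). Evaluating a singular vector $v$ at a suitable point gives a primary vector of one free boson. By positivity, a certain product $v_{(j)}v$ is then nonzero, and the Casimir identity shows that this product generates the vacuum.
* **A direct computation of the ideal of $\overline{\mathbb S}$** (§4). In case I this also repairs a step of [AM]; see the remark at the end of §4.

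We use no W-algebras, BRST cohomology, Zhu algebras, Slodowy slices or classification of modules. Besides textbook facts, such as Wick's theorem, the Sugawara construction and the Cauchy and Pieri formulas, we quote only the following.

* The free field homomorphism, stated in §2, which exists at every level.
* The invariant bilinear form of the free boson, stated in §3.
* The fact that the $2\times2$ minors generate the ideal of the matrices of rank at most one.
* The basic properties of Li's filtration, stated in §5.
* For part 2, Kolchin's theorem [K, Ch. IV]: the arc space of an irreducible complex variety is irreducible.

## 2. Free fields

Write $x(j)$ for the action of $x\otimes t^j$. Let $\mathfrak h$ be the standard Cartan subalgebra and $\rho$ the half-sum of the positive roots. The eigenspaces of $\operatorname{ad}\varpi$ for the eigenvalues $-1,0,1$ give
$$\mathfrak g=\mathfrak n_-\oplus\mathfrak l\oplus\mathfrak n .$$
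Here $\mathfrak n$ is abelian and $\mathfrak l=[\mathfrak l,\mathfrak l]\oplus\mathbb C\varpi$. Computing the Killing form of $x\in\mathfrak l$ with $\varpi$ gives
$$\operatorname{tr}_{\mathfrak n}\operatorname{ad}x=h^\vee(x|\varpi).\tag{1}$$

We need the following three properties, for suitable $f\in\mathfrak n_-$ and $h\in\mathfrak h$.

* **(a)** The form $\psi(x,y)=k(x|y)+\operatorname{tr}_{\mathfrak n}(\operatorname{ad}x\operatorname{ad}y)$ on $\mathfrak l$ vanishes on $[\mathfrak l,\mathfrak l]$.
* **(b)** We have $[\mathfrak l,f]=\mathfrak n_-$ and $[h,f]=-f$. Also $0\le(\alpha|h)\le1$ for every positive root $\alpha$.
* **(c)** The weight $\rho_0=\rho-\kappa h$ is a nonnegative combination of positive roots of $\mathfrak l$.

In cases I and II put $(p,q)=(1,n-1)$ and $(m,m)$ respectively, so that $k=-p$ and $\kappa=q$. Then $\mathfrak n$ is the upper right $p\times q$ block. The form $\psi$ has level $k+q$ on $\mathfrak{sl}_p$ and level $k+p$ on $\mathfrak{sl}_q$, which gives (a). Take
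$$f=\sum_{i=1}^pE_{q+i,i},\qquad h=\tfrac12\operatorname{diag}\big(1^p,0^{q-p},(-1)^p\big),$$
where exponents denote repetition. Property (b) holds because $f$ has maximal rank in $\mathfrak n_-$. The weight $\rho_0$ is the half-sum of the positive roots of $\mathfrak{sl}_p\times\mathfrak{sl}_{q-p}\times\mathfrak{sl}_p\subset\mathfrak l$.

In case III, $\mathfrak l=\mathfrak{gl}_r$ and $\mathfrak n=\Lambda^2\mathbb C^r$, so $\psi$ has level $k+r-2=0$ on $\mathfrak{sl}_r$. Let $f$ be a sum of root vectors for $-\varepsilon_{2i-1}-\varepsilon_{2i}$, $1\le i\le(r-1)/2$. It is a skew matrix of maximal rank. Take $h=\frac12(1,\dots,1,0)$. Then (b) holds, and $\rho_0=(\frac r2-1,\dots,1-\frac r2,0)$ is the half-sum of the positive roots of $\mathfrak{sl}_{r-1}\subset\mathfrak l$.

### The homomorphism

Choose a basis $y_i$ of $\mathfrak n$. Let $\mathcal M$ be the $\beta\gamma$-system with $\beta_i(z)\gamma_j(w)\sim\delta_{ij}/(z-w)$, graded by $\deg\beta_i=1$ and $\deg\gamma_i=0$. Extend $y_i\mapsto\beta_i$ linearly to $y\mapsto\beta_y$. Let $V^\psi(\mathfrak l)$ be the universal affine vertex algebra of $\mathfrak l$ for the form $\psi$, with currents $\bar x$.

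The parabolic Wakimoto construction of Feigin and Frenkel ([F, §6]; see also [dBF]) gives, for every $k$, a graded homomorphism $V^k\to\mathcal M\otimes V^\psi(\mathfrak l)$ such that
$$y\mapsto\beta_y\quad(y\in\mathfrak n),\qquad x\mapsto-\sum_i{:}\gamma_i\beta_{[x,y_i]}{:}+\bar x\quad(x\in\mathfrak l).\tag{2}$$
We will not need the formula for $\mathfrak n_-$.

Let $\mathcal H=\mathbb C[b_{-1},b_{-2},\dots]$ be the free boson, with $[b_i,b_j]=i\delta_{i+j,0}$ and $b_0=0$. By (1), $\psi(\varpi,\varpi)=\kappa(\varpi|\varpi)$. Hence, by (a), there is a homomorphism $V^\psi(\mathfrak l)\to\mathcal H$ given by
$$\bar x\mapsto c\,(x|\varpi)\,b,\qquad c=\sqrt{\kappa/(\varpi|\varpi)}.$$
Let $V$ be the image of $V^k$ in $\mathcal F=\mathcal M\otimes\mathcal H$. The operator $\varpi(0)$ multiplies a monomial of $\mathcal F$ by the number of its $\beta$'s minus the number of its $\gamma$'s.

By (c) and (1), $\kappa(h|\varpi)=(\rho|\varpi)=\frac12\dim\mathfrak n=\frac12h^\vee(\varpi|\varpi)$. Therefore
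$$\eta:=c\,(h|\varpi)=\frac{h^\vee}{2c}.\tag{3}$$

The next formula is standard [dBF]. We include its short proof.

**Lemma 2.** *The Sugawara vector $\omega$ of $V$ equals*
$$\omega'=\sum_i{:}\partial\gamma_i\,\beta_i{:}+\tfrac12{:}bb{:}-\eta\,\partial b .$$

*Proof.* The vector $\omega'$ is a conformal vector for the grading of $\mathcal F$. Its mode $L_1'$ sends $\beta_i$ to $0$, sends ${:}\gamma_i\beta_j{:}$ to $\delta_{ij}$, and sends $b$ to $2\eta$. For $x\in\mathfrak l$, equations (1)–(3) give
$$L_1'x=-\operatorname{tr}_{\mathfrak n}\operatorname{ad}x+2\eta c(x|\varpi)=0 .$$
Thus the currents of $\mathfrak l\oplus\mathfrak n$ are primary of weight one for both $\omega$ and $\omega'$. It follows that $(\mathfrak l\oplus\mathfrak n)[t]$ kills $\omega-\omega'$.

A vector killed by $\mathfrak n[t]$ contains no $\gamma$. If it is also killed by $\varpi(0)$, it lies in $\mathcal H$. If it is moreover killed by all $\varpi(j)$ with $j>0$, it is a scalar. Since $\omega-\omega'$ has degree two, it is zero. ∎

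## 3. The image is simple

Let $\ell_j$ be the Virasoro modes of $\frac12{:}bb{:}$ on $\mathcal H$.

**Lemma 3.** *Let $0\ne a\in\mathcal H$ satisfy $\ell_0a=ea$ and $\ell_ja=0$ for all $j>0$. Then $a_{(2e-1)}a\ne0$.*

*Proof.* In the variables $u_i=\sqrt{-1}\,b_{-i}$, with $\partial_i=\partial/\partial u_i$, we have
$$\ell_j=\sum_{i>j}i\,u_{i-j}\partial_i-\frac12\sum_{0<i<j}i(j-i)\,\partial_i\partial_{j-i}\qquad(j>0).$$
Let $\bar a$ be the part of $a$ of highest polynomial degree. Suppose that the last variable occurring in $\bar a$ is $u_i$, with $i\ge2$. The top-degree part of $\ell_{i-1}a=0$ then reads $i\,u_1\partial_i\bar a=0$, a contradiction. So $\bar a$ is a nonzero multiple of $u_1^e$.

Thus every nonzero solution of the given linear equations has a nonzero coefficient of $u_1^e$, and the solution space is a line. The equations are real, so after rescaling we may assume $a\in\mathbb R[u_1,u_2,\dots]$.

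The vertex algebra $\mathcal H$ has an invariant bilinear form with $\langle\mathbf 1,\mathbf 1\rangle=1$ [L1]. Invariance implies that, for any primary vector $a$ of weight $e$, the adjoint of $a_{(j)}$ is $(-1)^ea_{(2e-2-j)}$. Applied to $b$, this says that the adjoint of $u_i$ is $i\,\partial_i$. So the monomials in the $u_i$ are orthogonal and have positive norms. Therefore
$$0<\langle a,a\rangle=\langle a_{(-1)}\mathbf 1,a\rangle=(-1)^e\langle\mathbf 1,a_{(2e-1)}a\rangle.\qquad∎$$

### Evaluation at $f$

The vectors of $\mathcal F$ killed by $\mathfrak n[t]$ are those containing no $\gamma$. They form the vertex subalgebra
$$\mathcal K=S\big(t^{-1}\mathfrak n[t^{-1}]\big)\otimes\mathcal H ,$$
whose first factor is commutative. For $y\in\mathfrak n$ and $s\ge1$, regard $y(-s)$ as the linear function $\sum\xi_jt^j\mapsto(y|\xi_{s-1})$ on $\mathfrak n_-[t]$. Then $\mathcal K$ consists of $\mathcal H$-valued polynomial functions on $\mathfrak n_-[t]$. Let
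$$\phi:\mathcal K\to\mathcal H$$
be evaluation at $f$. Since $f$ is constant in $t$, evaluation kills all derivatives in the first factor. Hence $\phi$ is a homomorphism of vertex algebras.

Let $x\in\mathfrak l$ and $j\ge0$. By (2) and Lemma 2, the operator $x(j)$ and the Sugawara mode $L_j$ act on $\mathcal K$ by
$$\begin{aligned}
x(j)&=\big\{y(-s)\mapsto[x,y](j-s)\big\}+c(x|\varpi)\,b_j,\\
L_j&=\big\{y(-s)\mapsto s\,y(j-s)\big\}+\ell_j+(j+1)\eta\,b_j .
\end{aligned}\tag{4}$$
The braces denote derivations of the first factor, and $y(j-s)$ is read as $0$ when $j\ge s$.

Put $\tilde L_j=L_j-(j+1)h(j)$. By (3), the terms linear in $b_j$ cancel in $\tilde L_j$. Its derivation part vanishes at $f$. Indeed, only $s=j+1$ can contribute, and it contributes $(j+1)\big(y-[h,y]\,\big|\,f\big)$, which is zero because $[h,f]=-f$. Hence
$$\phi\circ\tilde L_j=\ell_j\circ\phi\qquad(j\ge0).\tag{5}$$

**Proposition 4.** *The vertex algebra $V$ is simple. Thus $V_k\cong V\subset\mathcal F$.*

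*Proof.* Let $N\ne0$ be an ideal of $V$. It is graded by $L_0$ and $\mathfrak h$. Let $E$ be the space of vectors in $N$ killed by $\mathfrak n+t\mathfrak g[t]$. It is nonzero, since it contains the highest weight vectors in the lowest degree of $N$. It lies in $\mathcal K$ and is stable under $\mathfrak l[t]$ and $L_0$.

*Step 1: $\phi(E)\ne0$.* Choose $0\ne v\in E$ whose order of vanishing $\nu$ at $f$ is least, and suppose $\nu>0$. Let $v_\nu$ be the leading term of its Taylor expansion at $f$. By (4), the Taylor term of degree $\nu-1$ of $x(j)v$ is the derivative of $v_\nu$ in the direction $[f,x]t^j$. By (b), these directions span $\mathfrak n_-[t]$. So some $x(j)v\in E$ vanishes to order exactly $\nu-1$, a contradiction.

*Step 2: $N\cap\ker\tilde L_0\ne0$.* By Step 1 there is an eigenvector $v\in E$ of $\tilde L_0$, with eigenvalue $e$ say, such that $a=\phi(v)\ne0$. Since $t\mathfrak g[t]$ kills $v$, the Sugawara formula gives $\tilde L_jv=0$ for $j>0$. By (5), $a$ satisfies the hypotheses of Lemma 3. Hence
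$$\phi\big(v_{(2e-1)}v\big)=a_{(2e-1)}a\ne0 .$$
So $v_{(2e-1)}v$ is a nonzero element of $N$. Its $\tilde L_0$-eigenvalue is $e+e-(2e-1)-1=0$.

*Step 3: $\mathbf 1\in N$.* If $x\in\mathfrak g$ has weight $\alpha$, then $x(j)$ changes the $\tilde L_0$-eigenvalue by $-j-(\alpha|h)$. By (b), negative modes do not lower it, so all eigenvalues of $\tilde L_0$ on $V$ are nonnegative. Again by (b), neither positive modes nor positive root vectors of $\mathfrak g$ raise it. These operators therefore preserve $N\cap\ker\tilde L_0$.

In this space take a nonzero vector $u$ of least degree $d$ and, subject to that, of maximal weight $\mu$. Then $u$ is singular and $\mu$ is dominant. We have $d=(\mu|h)$ because $\tilde L_0u=0$, and $2\kappa d=(\mu|\mu+2\rho)$ by the Sugawara formula. Together these give
$$(\mu|\mu)+2(\mu|\rho_0)=0 .$$
By (c), both terms are nonnegative. So $\mu=0$ and $d=0$, and $u$ is a nonzero multiple of $\mathbf 1$. ∎

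The map $\phi$ is modelled on Drinfeld–Sokolov reduction followed by the Miura map. The use of a boson of central charge one is suggested by the reductions computed in [AM]. Step 1 is a form of the principle that singular vectors are detected on constant arcs; compare [AJM, ADS].

## 4. The quadrics

Let $C$ be the Casimir operator of $\mathfrak g$, acting on $S(\mathfrak g)=\mathbb C[\mathfrak g]$. On a component of highest weight $\mu$ it acts by $(\mu|\mu+2\rho)$. The following lemma is a uniform version of the known degree-two singular vector computations used in [AM].

**Lemma 5.** *Every $F\in S^2(\mathfrak g)$ with $CF=4\kappa F$ lies in the ideal of $\tilde X$.*

*Proof.* Define a linear map $\sigma:S^2(\mathfrak g)\to V^k$ by $\sigma(y^2)=y(-1)^2\mathbf 1$. Identify the degree-one part of $V^k$ with $\mathfrak g$. For $x\in\mathfrak g$ we have $x(j)\sigma(y^2)=0$ if $j\ge2$, and
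$$x(1)\sigma(y^2)=2k(x|y)y+[[x,y],y].$$
For an orthonormal basis $x_i$ of $\mathfrak g$ we have $C(y^2)=4h^\vee y^2+2\sum_i[x_i,y]^2$. Its derivative in the direction $x$ is
$$\partial_xC(y^2)=8h^\vee(x|y)y-4[[x,y],y].$$
Hence $x(1)\sigma(F)=\partial_x(\kappa F-\frac14CF)$ for all $F\in S^2(\mathfrak g)$.

So $\sigma$ maps $\ker(C-4\kappa)$ to a $\mathfrak g$-stable subspace of degree two that is killed by $t\mathfrak g[t]$. This subspace generates a proper ideal, and therefore vanishes in $V_k$. Finally, the class of $\sigma(F)$ modulo $C_2(V^k)$ is $F$. ∎

Let $X$ be the generic $n\times n$ matrix of $\mathfrak g$, with entries in $\mathbb C[\mathfrak g]$. We define an equivariant matrix $Q$ of quadrics. Scalars stand for scalar matrices.

**In cases II and III** put
$$z=\tfrac1n\operatorname{tr}X^2,\qquad Q=X^2-z .$$
In case II, $Q$ takes values in the adjoint representation, where $C=2n$. In case III it takes values in the traceless symmetric matrices, of highest weight $2\varepsilon_1$, where $C=4r$.

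**In case I** write $M_1=M\otimes1$ and $M_2=1\otimes M$ for an $n\times n$ matrix $M$. Let $P$ be the flip of $\mathbb C^n\otimes\mathbb C^n$. Put
$$z=\frac{\operatorname{tr}X^2}{n(n-1)},\qquad Z=\frac{X^2-(n-1)z}{n-2},$$
$$T=X_1X_2+Z_1+Z_2+z,\qquad Q=(1-P)T .$$
To motivate this, suppose that $X+s$ has rank one for a scalar $s$. Then $z=s^2$ and $Z=sX$, and the entries of $Q$ are the $2\times2$ minors of $X+s$.

Since $T$ commutes with $P$, the matrix $Q$ takes values in $\operatorname{End}\Lambda^2\mathbb C^n$. Both $X$ and $Z$ are traceless, so the partial trace of $Q$ over the second factor is
$$(nZ+nz)-(X^2+2Z+z)=0 .$$
By Pieri's formula, the kernel of the partial trace on $\operatorname{End}\Lambda^2\mathbb C^n$ is irreducible of highest weight $\varepsilon_1+\varepsilon_2-\varepsilon_{n-1}-\varepsilon_n$. There $C=4(n-1)$.

In all three cases the Casimir eigenvalue is $4\kappa$. Let $I\subset\mathbb C[\mathfrak g]$ be the ideal generated by the entries of $Q$. Lemma 5 gives
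$$I\subset I(\tilde X).\tag{6}$$

**Proposition 6.** *In cases I and II, $I(\overline{\mathbb S})\subset I$. In case III, $I(\overline{\mathbb S})\subset\sqrt I$.*

We will use that $\mathfrak n\subset\overline{\mathbb S}$. This holds because $s\varpi+y$ is conjugate to $s\varpi$ for all $y\in\mathfrak n$ and $s\ne0$.

### Proof in case I

Let $A=\mathbb C[\mathfrak g]/I$, and let $A_+$ be its part of positive degree. We show that the scalar $s$ can be adjoined to $A$ without killing anything.

Over $A$ we have $PT=T$, and $T$ commutes with $X_1$. Hence
$$X_1T=TX_1=PTX_1=PX_1T=X_2PT=X_2T .$$
Put $D=XZ-(n-2)zX$. Using $X^2=(n-2)Z+(n-1)z$, we find
$$X_1T=(n-2)Z_1X_2+X_1Z_2+(n-1)z(X_1+X_2)+D_1 .\tag{7}$$
Subtract the same formula with the indices exchanged:
$$(n-3)(Z_1X_2-X_1Z_2)+D_1-D_2=0 .$$
The partial trace of this identity is $nD=\operatorname{tr}D$. So $D$ is scalar. Since $n\ne3$, we conclude that
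$$Z_1X_2=X_1Z_2,\qquad D=(n-1)w,\quad\text{where }w=\frac{\operatorname{tr}XZ}{n(n-1)} .\tag{8}$$

As $Z$ is traceless, the entrywise rule $\tau X=Z$ defines a linear map $\tau$ from linear forms to $A_+$. By (8), $\tau(x)y=x\tau(y)$ for all linear forms $x,y$. The relations among the variables of a polynomial ring are generated by the Koszul relations. So $\tau$ extends to a $\mathbb C[\mathfrak g]$-linear map $\mathbb C[\mathfrak g]_+\to A_+$.

By (7) and (8),
$$\tau z=w,\qquad\tau Z=zX,\qquad\tau T=Z_1X_2+z(X_1+X_2)+w=\frac{TX_1}{n-1}.$$
Thus $\tau Q=QX_1/(n-1)=0$. So $\tau$ descends to an $A$-linear endomorphism of $A_+$, and $\tau^2$ is multiplication by $z$.

In the ring $A[s]/(s^2-z)=A\oplus As$, consider
$$\mathfrak a=\{sa-\tau a: a\in A_+\}.$$
This is an ideal, because $s(sa-\tau a)=-\big(s\,\tau a-\tau(\tau a)\big)$. It meets $A$ in zero, as one sees from the coefficient of $s$. Hence $A$ embeds in $B=(A\oplus As)/\mathfrak a$.

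In $B$ we have $Z=sX$ and $z=s^2$, so $T=(X_1+s)(X_2+s)$. The equation $Q=0$ therefore says that all $2\times2$ minors of $X+s$ vanish in $B$.

Now let $F\in I(\overline{\mathbb S})$, and put $\hat F(Y)=F(Y-\frac1n\operatorname{tr}Y)$ for $Y\in\mathfrak{gl}_n$. If $Y$ has rank one and nonzero trace, its traceless part lies in $G\cdot\mathbb C^\times\varpi_1$. By density, $\hat F$ vanishes on all matrices of rank at most one, so it lies in the ideal of $2\times2$ minors. Hence $F(X)=\hat F(X+s)$ is zero in $B$, and therefore in $A$. ∎

### Proof in case II

Let $I_0\subset\mathbb C[\mathfrak{gl}_n]=\mathbb C[x_{ij}]$ be generated by $\operatorname{tr}X$ and the entries of $X^2$, where for the moment $X=(x_{ij})$. We first show that
$$I_0=I(G\cdot\mathfrak n).\tag{9}$$
This is a known result on square-zero matrices [W]. We prove it by a Casimir argument, in the style of Kostant's theorem on the quadrics defining a highest weight orbit.

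The operators $\mathsf L_{ij}=\sum_ax_{ia}\partial_{ja}$ and $\mathsf R_{ij}=-\sum_bx_{bj}\partial_{bi}$ define two commuting actions of $\mathfrak{gl}_n$. The diagonal action is by the vector fields of conjugation. Put
$$\Delta=\sum_{i,j}\mathsf L_{ij}\mathsf R_{ji}=-\sum_{a,b,j}(X^2)_{ba}\,\partial_{ja}\partial_{bj}-(\operatorname{tr}X)\sum_j\partial_{jj}.$$
The image of $\Delta$ lies in $I_0$.

By Cauchy's formula, $\mathbb C[\mathfrak{gl}_n]=\bigoplus_\lambda E_\lambda\otimes E_{\lambda^*}$. Here $\lambda$ runs over partitions with at most $n$ parts, $\lambda^*=(-\lambda_n,\dots,-\lambda_1)$, and $E_\mu$ is the irreducible module of highest weight $\mu$. Write $C(\mu)=(\mu|\mu+2\rho)$ for the Casimir eigenvalue of $\mathfrak{gl}_n$. On a diagonal component $E_\mu\subset E_\lambda\otimes E_{\lambda^*}$, the operator $2\Delta$ acts by
$$C(\mu)-C(\lambda)-C(\lambda^*)=\big[C(\mu)-C(\lambda+\lambda^*)\big]+\Big[-2\sum_i\lambda_i\lambda_{n+1-i}\Big].$$
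Both brackets are nonpositive. The first vanishes exactly when $\mu=\lambda+\lambda^*$, and the second exactly when $\lambda_{m+1}=0$. Hence
$$\mathbb C[\mathfrak{gl}_n]=I_0+\ker\Delta,\qquad\ker\Delta=\bigoplus_{\lambda_{m+1}=0}E_{\lambda+\lambda^*}.$$

These summands are pairwise non-isomorphic. Their highest weight vectors are products of upper right corner minors of size at most $m$, and so are nonzero on $\mathfrak n$. Thus $\ker\Delta\cap I(G\cdot\mathfrak n)=0$. Since $I_0\subset I(G\cdot\mathfrak n)$, this proves (9).

Return to $\mathfrak{sl}_n$, and let $F\in I(\overline{\mathbb S})$ be homogeneous. Since $G\cdot\mathfrak n\subset\overline{\mathbb S}$, equation (9) gives $F=F_1+zF_2$, with $F_1\in I$ and $F_2$ homogeneous of smaller degree. On $G\cdot\mathbb C^\times\varpi$ we have $Q=0$ and $z\ne0$, because $\varpi^2=\frac14$. So $F_2\in I(\overline{\mathbb S})$. By induction on the degree, $F\in I$. ∎

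### Proof in case III

Let $X\in\mathfrak{so}_{2r}$ be a point with $X^2=z$. If $z\ne0$, the two eigenspaces of $X$ are complementary isotropic subspaces. So $X$ is $O_{2r}$-conjugate to a multiple of $\varpi$.

If $z=0$, the image of $X$ is isotropic. Any maximal isotropic subspace containing it lies in $(\operatorname{im}X)^\perp=\ker X$. So $X$ is $O_{2r}$-conjugate to an element of $\mathfrak n$.

Finally, $\overline{\mathbb S}$ is $O_{2r}$-stable. Indeed, the isometry exchanging dual bases of the two eigenspaces of $\varpi$ sends $\varpi$ to $-\varpi$, and has determinant $(-1)^r=-1$. Hence $X\in\overline{\mathbb S}$, and the Nullstellensatz gives the claim. ∎

## 5. Proof of Theorem 1

We use the following standard properties of Li's filtration [L2, A].

* The construction $\operatorname{gr}$ is a functor to commutative differential algebras. Its degree-zero part is the quotient by $C_2$.
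* Both $\operatorname{gr}V^k$ and $\operatorname{gr}\mathcal F$ are polynomial rings in the creation operators.
* Under the resulting identification $\operatorname{gr}V^k=\mathbb C[J_\infty\mathfrak g]$, the modes $x(j)$, $j\ge0$, induce the adjoint action of $\mathfrak g[[t]]$.

In particular, the ideal $\mathcal I=\ker(\operatorname{gr}V^k\to\operatorname{gr}V_k)$ of $SS(V_k)$ is stable under $G[[t]]$, and it contains $I(\tilde X)$.

By Proposition 4 we have homomorphisms of differential algebras
$$\mathbb C[J_\infty\mathfrak g]\longrightarrow\operatorname{gr}V_k\longrightarrow\operatorname{gr}\mathcal F\longrightarrow\mathbb C[b_{-1},b_{-2},\dots],$$
where the last map sets all $\beta$'s and $\gamma$'s to zero.

The composite sends each $x\in\mathfrak g$ to $c(x|\varpi)b_{-1}$. For $x\in\mathfrak l\oplus\mathfrak n$ this follows from (2). For $x\in\mathfrak n_-$ both sides are zero: the image of $x$ in $\mathcal F$ has $\varpi(0)$-eigenvalue $-1$, so each of its monomials contains a $\gamma$.

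Thus the composite is restriction to arcs in the line $\mathbb C\varpi$. By $G[[t]]$-stability,
$$\mathcal I\ \text{ vanishes on }\ G[[t]]\cdot\mathbb C[[t]]\varpi .\tag{10}$$

**Part 1.** Taking constant arcs in (10) gives $I(\tilde X)\subset I(\overline{\mathbb S})$. With (6) and Proposition 6, in cases I and II we obtain
$$I\subset I(\tilde X)\subset I(\overline{\mathbb S})\subset I .$$
Hence $\tilde X=\overline{\mathbb S}$ as schemes. In case III the last term is $\sqrt I$, which gives $\tilde X_{\rm red}=\overline{\mathbb S}$.

**Part 2.** We have $SS(V_k)\subset J_\infty\tilde X$. By part 1, the latter has the same underlying space as $J_\infty\overline{\mathbb S}$.

Conversely, $U=G\cdot\mathbb C^\times\varpi$ is an orbit of $G\times\mathbb C^\times$, so it is smooth and open in $\overline{\mathbb S}$. The orbit map $G\times\mathbb C^\times\to U$ is smooth and surjective, so every complex arc in $U$ lifts. By (10), all complex points of $J_\infty U$ lie in $SS(V_k)$.

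These points are dense in $J_\infty U$, since $U$ is smooth. By Kolchin's theorem, the nonempty open set $J_\infty U$ is dense in $J_\infty\overline{\mathbb S}$. Since $SS(V_k)$ is closed, it contains every point of $J_\infty\overline{\mathbb S}$. ∎

---

**Remark to §4 (why case I needs its own argument).** The induction used in case II does not apply in case I, because there $I+(z)$ is not radical. The entries of $Z$ vanish on its zero set, the closure of the minimal nilpotent orbit. But they span a copy of the adjoint representation, which does not occur among the quadrics of $I+(z)$. The primality proof in [AM, §7] takes $I+(z)$ to be the full ideal of that orbit closure. The construction of $\tau$ in §4 replaces this step.
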